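# Resolving lower balances in the Painlevé test, and algebraic spaces of initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Yan proved that a principal balance of a polynomial system of differential equations is regularized by a change of variable, and left lower balances open. We give a necessary and sufficient formal condition for an arbitrary balance to be regularized by an algebraic change of variable. No weights, first integrals or convergence are assumed. For Fuchsian systems we reduce lower balances to principal ones by means of rational solutions of the dominant system. We also prove that every polynomial system with the Painlevé property, in any dimension, has a space of initial conditions that is a smooth algebraic space.

## 1. Introduction

Let $T\subset\mathbb C$ be a domain containing $0$, and consider
$$u'=f(t,u),\qquad u\in\mathbb C^n,\tag{1}$$
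where $f$ is polynomial in $u$ with coefficients holomorphic on $T$. A *balance* at $0$ is a formal solution $\gamma\in\mathbb C((t))^n$. Balances at other points are defined by translation.

### Known results

Hu and Yan [HY] consider families $u_i=\sum_{j\ge0}a_{ij}(t_0,r)(t-t_0)^{j-k_i}$ of balances. They call such a family *principal* if it has $n$ parameters $t_0,r_2,\dots,r_n$ and its resonance matrix, which records the first appearance of each parameter, is invertible. They construct a triangular change of variable that turns (1) into a regular system and the family into power series. They also give a canonical version under additional conditions on the resonances. They note that an extension to *lower* balances, which have fewer parameters, is needed to complete the phase space.

Results that go further use additional structure.

* Okamoto [O] completed the phase spaces of the six Painlevé equations.
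* Adler and van Moerbeke [AM] treated principal and lower balances of algebraically completely integrable systems.
* Ercolani and Siggia [ES] studied the augmented phase manifold of Hamiltonian systems with the Painlevé property. They built its charts in examples from the Hamilton–Jacobi equation. As [HY] observes, the method was not proved to work in general.
* Chiba [C1] treated a class of perturbed quasi-homogeneous systems with positive weights. For those with the Painlevé property he gave an algorithm that constructs a space of initial conditions by weighted blow-ups. In [C2] he derives lower balances from principal ones, assuming a commuting quasi-homogeneous vector field.

Conte, Fordy and Pickering [CFP] extract necessary conditions for the Painlevé property from lower balances, but do not regularize them. To my knowledge, no regularization theorem for lower balances, and no algebraicity theorem for the completed phase space, was known for general systems (1).

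### Arbitrary balances

A *formal unfolding* of $\gamma$ is a quotient $U=P/h$, with $P\in\mathbb C[[t,x]]^n$, $h\in\mathbb C[[t,x]]$ and $x=(x_1,\dots,x_n)$, such that
$$h(t,0)\ne0,\qquad \partial_tU=f(t,U),\qquad U(t,0)=\gamma,\qquad \det\partial_xU(t,0)\neq0 .$$
The inequalities are in $\mathbb C((t))$. We call $\gamma$ *unsplit* if it has a formal unfolding in which $h$ is a power of $t-\theta(x)$ for some series $\theta$. A general $h$ allows the pole to split into several poles.

Every member of a principal family is unsplit. Indeed, take $x=(t_0,r-r^0)$. If $R$ is the resonance matrix and $\lambda_p$ are the resonances, then the $(i,p)$ entry of $\partial_xU(t,0)$ is $t^{\lambda_p-k_i}(R_{ip}+O(t))$, up to the sign of the first column. So the determinant is nonzero.

Put $\Lambda=\mathbb C\{t\}$, and let $\Lambda\langle y\rangle\subset\mathbb C\{t,y\}$ be the henselization of $\Lambda[y]$ at $(t,y)$. Its elements are convergent series that are algebraic over $\Lambda[y]$.

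An *algebraic chart* for $\gamma$ is a change of variable $u=\Psi(t,y)=Q/H$ together with a regular system $y'=g(t,y)$, subject to three conditions.

* The series $H$ and the components of $Q$ and $g$ lie in $\Lambda\langle y\rangle$.
* The change of variable transforms one system into the other:
$$\partial_t\Psi+(\partial_y\Psi)\,g=f(t,\Psi).\tag{2}$$
* Along the solution $\eta$ of $y'=g$ with $\eta(0)=0$, neither $H$ nor $\det\partial_y\Psi$ vanishes identically, and $\Psi(t,\eta(t))=\gamma(t)$.

An *analytic chart* is defined in the same way, with $\mathbb C\{t,y\}$ in place of $\Lambda\langle y\rangle$. Call $r>0$ *admissible* if the disc $|t|<3r$ lies in $T$ and $\gamma$ converges on $0<|t|<3r$.

**Theorem 1.** *For any balance $\gamma$ of (1), the following are equivalent.*

1. *$\gamma$ has a formal unfolding.*
2. *$\gamma$ has an algebraic chart.*
3. *$\gamma$ converges and, for some admissible $r$, every solution with $u(r)$ close enough to $\gamma(r)$ is meromorphic in $|t|<2r$.*
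4. *$\gamma$ converges and, for some admissible $r$, $\gamma(r)=\lim u_\nu(r)$, where the $u_\nu$ are solutions meromorphic in $|t|<2r$ all of whose poles are unsplit.*

*In that case condition 3 holds for all small $r$, and any two analytic charts for $\gamma$ differ by a biholomorphic change of coordinates preserving $t$.*

We call such balances *resolvable*. The main point is that purely formal data produce a convergent and algebraic change of variable.

The triangular shape of [HY] cannot be kept. In a triangular chart the poles lie on a hypersurface $\tau=0$ with $\tau'\neq0$, so they cannot split. For example, $u''+3uu'+u^3=0$ has the lower balance $2/t$, which is a limit of the solutions $1/(t-a)+1/(t-b)$. A chart for it is
$$u=y_2/y_1,\qquad u'=2/y_1-y_2^2/y_1^2,\qquad y_1'=y_2,\qquad y_2'=2 .$$
The solution $\eta=(t^2,2t)$ is tangent to the polar set $y_1=0$.

For Hamiltonian systems, no condition on the resonances is needed.

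**Corollary.** *Suppose (1) is Hamiltonian with Hamiltonian $\mathcal H(t,q,p)$. In any chart, the form $\Omega=\sum dq_i\wedge dp_i+d\mathcal H\wedge dt$ is holomorphic, and is nondegenerate on the slices $t=\mathrm{const}$. Hence, in holomorphic Darboux coordinates on these slices, the new system is Hamiltonian with a holomorphic Hamiltonian.*

### A finite certificate for lower balances

Suppose that, for integer weights $k_i$ assigned to the $u_i$, each $f_i$ has weighted degree at most $k_i+1$. This is the Fuchsian condition of [HY]. Let $F_i(t,u)$ be the part of $f_i$ of weight $k_i+1$. Put $F(u)=F(0,u)$ and $\Gamma=\operatorname{diag}(k_i)$.

A *root* is a vector $c$ with $F(c)+\Gamma c=0$. Its Kowalevskaya matrix is $K_c=DF(c)+\Gamma$. A balance $t^{-\Gamma}(c+z_1t+\cdots)$ has *leading vector* $c$. This vector is a root, and the other coefficients satisfy a recursion
$$(jI-K_c)z_j=b_j(c,z_1,\dots,z_{j-1}).\tag{3}$$
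Let $\mathcal R$ be the set of leading vectors of resolvable balances at $0$. Call $c$ *principal* if it is the leading vector of a member of a principal family with exponents $k_i$. By Theorem 1, principal roots belong to $\mathcal R$.

Say that $c$ *splits into* $c_1,\dots,c_p$ if the dominant system $v'=F(v)$ has a rational solution with exactly $p\geq 2$ poles $s_1,\dots,s_p$, such that
$$\lim_{s\to\infty}s^\Gamma v(s)=c,\qquad \lim_{s\to s_j}(s-s_j)^\Gamma v(s)=c_j .$$

**Theorem 2.** *Assume the Fuchsian condition.*

*(a) If $c\in\mathcal R$, then $K_c$ is diagonalizable with integer eigenvalues, (3) is solvable at every step whatever the earlier choices, and every balance with leading vector $c$ is resolvable.*

*(b) If $c$ splits into $c_1,\dots,c_p$, then $c\in\mathcal R$ if and only if all $c_j\in\mathcal R$.*

*(c) Suppose that all $k_i>0$ and that $F$ vanishes only at $0$. Then there are finitely many roots, and every balance with a pole has a nonzero leading vector. A nonzero root lies in $\mathcal R$ if and only if finitely many successive splittings reduce it to principal roots.*

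Thus one rational solution of the dominant system can certify a whole family of lower balances of the full system, including all their compatibility conditions. In case (c), the lower-order terms of (1) affect resolvability only through the classical test for principal balances.

### Completion of the phase space

System (1) has the *Painlevé property* if every local solution continues meromorphically along every path in $T$.

**Theorem 3.** *System (1) has the Painlevé property if and only if there is a holomorphic fibre bundle $\mathcal M\to T$, with Hausdorff total space, such that:*

* *$\mathcal M$ contains $T\times\mathbb C^n$ as the complement of a hypersurface, and $u$ is meromorphic on $\mathcal M$;*
* *$\partial_t+f\cdot\partial_u$ extends holomorphically to $\mathcal M$, and its integral curves continue over every path in $T$;*
* *$\mathcal M$ is covered by algebraic charts, and each fibre $M_t$ is a smooth separated algebraic space, locally of finite type over $\mathbb C$, containing $\mathbb C^n$ as a dense Zariski open subset.*

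*Under the hypotheses of Theorem 2(c), $M_0$ is of finite type.*

The underlying analytic manifold is a space of solutions, in the spirit of Palais [Pa], [O] and [ES]. What is new is its algebraicity. I do not claim that $M_t$ is always a scheme or always of finite type, nor that resolvability of all balances implies the Painlevé property.

## 2. From a formal unfolding to an algebraic chart

Let $U=P/h$ be a formal unfolding. Put $\mathcal O=\mathbb C[[t,x]]$. This is a factorial ring, with maximal ideal $\mathfrak m$. The field
$$L=\operatorname{Frac}(\Lambda)(U_1,\dots,U_n)\subset\operatorname{Frac}\mathcal O$$
is stable under $\partial_t$, because $\partial_tU=f(t,U)$. Write $J(w_1,\dots,w_n)=\det(\partial w_i/\partial x_j)$.

We first show that $L$ supplies coordinates in codimension one.

**Lemma 1.** *There is a finite set $W\subset L$ with the following property. For every prime element $p\in\mathcal O$, some $w_1,\dots,w_n\in W$ lie in $\mathcal O_{(p)}$ and have $J(w_1,\dots,w_n)$ a unit of $\mathcal O_{(p)}$.*

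*Proof.* Write $J(U)=E/h^{2n}$ with $E\in\mathcal O$, so that $E(t,0)\ne0$. If $p\nmid hE$, take $w=U$.

Up to units, only finitely many primes remain. Let $p$ be one of them. Then $p(t,0)$ has finite order $m\ge1$ in $t$, and $\partial_tp(t,0)$ has order $m-1$. Hence $p\nmid\partial_tp$.

The ring $L_p=L\cap\mathcal O_{(p)}$ is stable under $\partial_t$. For each $i$ it contains $U_i$ or $1/U_i$, so some $n$-tuple in $L_p$ has nonzero Jacobian. Choose a tuple $w$ in $L_p$ whose Jacobian has the least possible $p$-adic order $e\ge0$. If $e>0$, then $\partial_tJ(w)$ has order exactly $e-1$. But
$$\partial_tJ(w)=\sum_iJ(w_1,\dots,\partial_tw_i,\dots,w_n),$$
and every summand has order at least $e$. Hence $e=0$. ∎

We use Popescu's theorem: *a regular homomorphism of Noetherian rings is a filtered colimit of smooth homomorphisms* ([Po]; [St, Tag 07GC]). It has the following standard consequence, modelled on Płoski's theorem [Pl].

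**Parametrized approximation.** *Let $\hat z\in\mathcal O^N$ solve a finite polynomial system with coefficients in $\Lambda[x]$. Then there are new variables $v=(v_1,\dots,v_l)$, a solution $\tilde z\in\Lambda\langle x,v\rangle^N$, and series $\hat v_1,\dots,\hat v_l\in\mathfrak m$ such that $\hat z=\tilde z(t,x,\hat v)$.*

Indeed, $\Lambda$ is a discrete valuation ring of characteristic zero, so $\Lambda[x]$ is excellent and $\Lambda[x]\to\mathcal O$ is regular. The solution therefore comes from a solution in a smooth $\Lambda[x]$-algebra $C$ mapping to $\mathcal O$. The preimage $\mathfrak n$ of $\mathfrak m$ has residue field $\mathbb C$. Near $\mathfrak n$, the algebra $C$ is étale over some $\Lambda[x,v]$ with $v_j\in\mathfrak n$. Its henselization at $\mathfrak n$ is thus $\Lambda\langle x,v\rangle$. The induced local map to $\mathcal O$ is a substitution $v\mapsto\hat v$.

Approximation of this kind was used by Genzmer and Mol [GM] to algebraize germs of meromorphic functions. Here it places $U$ in an algebraic family, and Lemma 1 forces that family to be trivial.

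**Lemma 2.** *There is $\varphi\in\mathbb C[[t,y]]^n$, with $\varphi\equiv y \bmod (t,y)^2$, such that the components of $U(t,\varphi(t,y))$ lie in $\operatorname{Frac}\Lambda\langle y\rangle$.*

*Proof.* **Step 1: an algebraic family.** Write each $w\in W$ in two ways:
$$w=\frac{a_w}{b_w}=\frac{A_w(P,h)}{B_w(P,h)}.$$
Here $a_w,b_w\in\mathcal O$ are coprime, $A_w,B_w$ are homogeneous polynomials of equal degree over $\Lambda$, and $B_w(P,h)\ne0$. Apply parametrized approximation to the equations
$$b_wA_w(P,h)=a_wB_w(P,h)\qquad(w\in W)$$
in the unknowns $P,h,a_w,b_w$. We obtain a solution $\tilde P,\tilde h,\tilde a_w,\tilde b_w$ in $\Lambda\langle x,v\rangle\subset S=\mathbb C[[t,x,v]]$.

Put $\nu=v-\hat v(t,x)$, so that $S=\mathcal O[[\nu]]$. In Steps 2 and 3, partial derivatives refer to the coordinates $(t,x,\nu)$. Modulo $(\nu)$, each series with a tilde reduces to the corresponding original series. Set $\tilde U=\tilde P/\tilde h$ and $\tilde w=\tilde a_w/\tilde b_w$. By the equations, each $\tilde w$ is a rational function of $\tilde U$ over $\Lambda$.

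**Step 2: regular vector fields.** The determinant $J(\tilde U)$ is nonzero, since it reduces to $J(U)$. So there are unique $c_{ij}\in\operatorname{Frac}S$ such that the derivations
$$\xi_j=\partial_{\nu_j}-\sum_ic_{ij}\partial_{x_i}$$
annihilate $\tilde U$. They also annihilate $\Lambda$, and hence every $\tilde w$. We claim that $c_{ij}\in S$.

Let $p$ be a prime element of $\mathcal O$, let $w=(w_1,\dots,w_n)$ be its tuple from Lemma 1, and let $\mathfrak P$ be the prime ideal $(p,\nu)$ of $S$. Since $p\nmid b_{w_i}$, we have $\tilde w_i\in S_{\mathfrak P}$. Moreover $J(\tilde w)$ is a unit of $S_{\mathfrak P}$, because it reduces to $J(w)$. Therefore
$$(c_{ij})_i=(\partial_x\tilde w)^{-1}\partial_{\nu_j}\tilde w\in S_{\mathfrak P}^n .$$
Let $\beta$ be the reduced denominator of $c_{ij}$ in the factorial ring $S$. We have shown that $\beta\notin(p,\nu)$ for every $p$. Thus $\beta|_{\nu=0}$ has no prime factor, and $\beta$ is a unit. This proves the claim.

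**Step 3: the family is trivial.** The commutator $[\xi_i,\xi_j]$ is a combination of the $\partial_{x_k}$ that annihilates $\tilde U$, so it is zero. Hence the $(\nu)$-adically convergent series
$$X=\sum_{\alpha\in\mathbb N^l}\frac{(-\nu)^\alpha}{\alpha!}\,\xi^\alpha(x)\in S^n$$
satisfies $\xi_jX=0$ for all $j$, and $X\equiv x\bmod(\nu)$.

Each component of $\tilde U-U(t,X)$ lies in $\operatorname{Frac}(\mathcal O)[[\nu]]$, has zero constant term, and is annihilated by all $\xi_j$. If it were nonzero, its lowest homogeneous part in $\nu$ would have positive degree and would be annihilated by all $\partial_{\nu_j}$. This is impossible. Thus
$$\tilde h\,P(t,X)=\tilde P\,h(t,X)\quad\text{in }S^n.\tag{4}$$

**Step 4: an algebraic slice.** Let $\ell(t,x)$ be a Taylor polynomial of $\hat v$, of order so high that $\ell\equiv\hat v\bmod\mathfrak m^2$ and $\tilde h(t,x,\ell)\ne0$. Substitute $x=y$ and $v=\ell(t,y)$ in (4). Then $X$ becomes a series $\varphi\equiv y\bmod(t,y)^2$, and
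$$U(t,\varphi)=\tilde P(t,y,\ell)/\tilde h(t,y,\ell).$$
Since $\ell$ is polynomial, this substitution maps $\Lambda\langle x,v\rangle$ into $\Lambda\langle y\rangle$. ∎

**Proof of 1 ⇒ 2 in Theorem 1.** Put $N=\Lambda\langle y\rangle$ and $\hat N=\mathbb C[[t,y]]$. The ring $N$ is stable under partial derivatives. Its completion $\hat N$ is faithfully flat over it, so $\hat N\cap\operatorname{Frac}N=N$. Define
$$\Psi=U(t,\varphi),\qquad g=-(\partial_y\varphi)^{-1}\partial_t\varphi\in\hat N^n.$$
The chain rule gives (2). Solving (2) for $g$ shows that its components lie in $\operatorname{Frac}N$, and hence in $N$.

The formal curve $\eta$ defined by $\varphi(t,\eta(t))=0$ satisfies $\eta'=g(t,\eta)$ and $\eta(0)=0$. It converges by Cauchy's theorem.

Let $\mathfrak a=\{H\in N:H\Psi\in N^n\}$. By flatness, $\mathfrak a\hat N=\{H\in\hat N:H\Psi\in\hat N^n\}$. This ideal contains $h(t,\varphi)$, whose restriction to $\eta$ is $h(t,0)\neq0$. So some $H\in\mathfrak a$ is not identically zero on $\eta$.

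Finally, $\Psi(t,\eta)=U(t,0)=\gamma$, and
$$\det\partial_y\Psi(t,\eta)=\det\partial_xU(t,0)\cdot\det\partial_y\varphi(t,\eta)\ne0 .$$
So $(\Psi,g)$ is an algebraic chart. ∎

## 3. The rest of Theorem 1

Consider a system $w'=\Phi(s,w,\mu)$, polynomial in $w$ and holomorphic for $(s,\mu)$ near $\{|s|\le2\}\times\{\mu_0\}$. For a *datum* $d=(\mu,a)$, let $w_d$ be the solution with parameter $\mu$ and $w_d(1)=a$. Call $d$ *tame* if $w_d$ extends meromorphically to $|s|<2$.

Suppose that for some $d_0=(\mu_0,a_0)$ the solution $w_{d_0}$ is holomorphic near the annulus $\frac12\le|s|\le2$. Choose a connected open neighbourhood $\mathcal N$ of $d_0$ so small that every $w_d$ with $d\in\mathcal N$ continues holomorphically over the compact sector
$$\tfrac12\le|s|\le2,\qquad |\arg s|\le2\pi$$
of the logarithmic Riemann surface.

The next lemma is essentially E. E. Levi's extension theorem. We include its classical proof.

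**Lemma 3.** *Suppose the tame data contain a nonempty open subset of $\mathcal N$. Then all data in $\mathcal N$ are tame, and $w_d(s)$ is meromorphic on $\{|s|<2\}\times\mathcal N$. Its polar set is a finite branched cover of $\mathcal N$, possibly empty, whose fibre over $d$ is the set of poles of $w_d$.*

*Proof.* The identity $w_d(e^{2\pi i})=w_d(1)$ holds on an open set, and hence on $\mathcal N$. So each component of $w_d$ has a Laurent expansion $\phi=\sum_j e_j(d)s^j$ on the annulus, with holomorphic coefficients.

If $d$ is tame, some nonzero polynomial, of degree at most $m$ say, clears the poles of $\phi$. Then the matrix
$$(e_{-j-l}(d))_{j\ge1,\ 0\le l\le m}$$
has rank at most $m$. For each $m$ this is an analytic condition on $d$. By Baire's theorem and the identity theorem, one of these conditions holds on all of $\mathcal N$.

Cramer's rule now gives a nonzero $q=\sum_{l\le m}q_l(d)s^l$, with holomorphic coefficients, such that $q\phi$ has no negative powers of $s$. Thus $\phi$ is jointly meromorphic.

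The polar hypersurface avoids the annulus, so it is proper and finite over $\mathcal N$. In particular every datum is tame. If $w_d$ is holomorphic at $s_0$, then holomorphic dependence on the data, along a path avoiding the poles, shows that $(s_0,d)$ is not in the polar set. ∎

**Lemma 4.** *Let $d_1=(\mu_1,a_1)\in\mathcal N$ be tame, with poles $s_1,\dots,s_p$. Let the discs $|s-s_j|\le2\rho$ be disjoint and contained in $|s|<\frac12$. Suppose that, for each $j$, every solution with $(\mu,w(s_j+\rho))$ close enough to $(\mu_1,w_{d_1}(s_j+\rho))$ is meromorphic in $|s-s_j|<2\rho$. Then all data near $d_1$ are tame.*

*Proof.* Remove the discs $|s-s_j|<\rho$ from $|s|\le2$, and cut along disjoint arcs from the small circles to the outer circle. The result is compact and simply connected. So for $d$ near $d_1$, the solution $w_d$ exists on it and is close to $w_{d_1}$.

By hypothesis, $w_d$ extends meromorphically to each disc $|s-s_j|<2\rho$. Its values on the two sides of the $j$-th cut therefore agree near the small circle. By uniqueness they agree along the whole cut. ∎

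**2 ⇒ 3.** This step uses only an analytic chart. Let $Y(t,x)$ solve $y'=g$ with $Y(0,x)=x$, and put
$$U(t,x)=\Psi(t,Y(t,x)).\tag{5}$$
For every small $r>0$, the map $U(r,\cdot)$ is a local biholomorphism at $0$. For small $x$, the function $U(\cdot,x)$ is a meromorphic solution on $|t|<2r$. So condition 3 holds for all small $r$.

**3 ⇒ 1 and 4.** Apply Lemma 3 with $s=t/r$ and no parameter $\mu$. The solution $U(t,x)$ with $U(r,x)=\gamma(r)+x$ is jointly meromorphic, and its polar set meets each slice $x=\mathrm{const}$ in a finite set. The determinant $\det\partial_xU$ equals $1$ at $t=r$, so it vanishes identically on no slice. The germ of $U$ at $(0,0)$ is therefore an unfolding of $\gamma$.

For $x$ outside a proper analytic subset, the polar set is unramified over $x$, so it is locally a graph $t=\theta(x)$. All poles of $U(\cdot,x)$ are then unsplit.

**4 ⇒ 3.** Again put $s=t/r$. For large $\nu$ we have $u_\nu(r)\in\mathcal N$. Each pole of $u_\nu$ satisfies condition 1, and hence satisfies condition 3 for all small radii. Lemma 4 gives an open set of tame data, and Lemma 3 then gives condition 3 for $\gamma$.

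**Uniqueness.** Let $U$ and $\bar U$ be obtained by (5) from two analytic charts for $\gamma$. For a small $r$ there is a biholomorphic germ $\sigma$ fixing $0$ with $U(r,x)=\bar U(r,\sigma(x))$. Uniqueness of solutions and analytic continuation give $U(t,x)=\bar U(t,\sigma(x))$. Since $(t,x)\mapsto(t,Y(t,x))$ is biholomorphic at $0$ for each chart, the assertion follows. This completes the proof of Theorem 1. ∎

**Proof of the Corollary.** The form $\Omega$ is closed, and its contraction with $\partial_t+f\cdot\partial_u$ is zero. In the coordinates $(t,x)$ of (5), it therefore has no $dt$ terms, and its coefficients are independent of $t$. At $(r,0)$ it is holomorphic and nondegenerate in $x$. So the same is true at $(0,0)$.

In Darboux coordinates on the slices, write $\Omega=\sum d\tilde q_i\wedge d\tilde p_i+\alpha\wedge dt$. The form $\alpha$ is closed on the slices, and a local primitive is the new Hamiltonian. ∎

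## 4. Proof of Theorem 2

We use the scaling of Painlevé's $\alpha$-method. The idea that negative resonances reflect coalescing poles appears in [KJH], and lower balances occur as limits of principal ones in [AM, ES].

The substitution $w(s)=\varepsilon^\Gamma u(t_0+\varepsilon s)$ gives
$$w'=\varepsilon^{\Gamma+I}f(t_0+\varepsilon s,\varepsilon^{-\Gamma}w).\tag{6}$$
By the Fuchsian condition, the right side is holomorphic at $\varepsilon=0$, where it equals $F(t_0,w)$. The function $Z=s^\Gamma w$ satisfies
$$sZ'=G(t_0,\varepsilon s,Z),\qquad G(t_0,\tau,z)=\Gamma z+\tau^{\Gamma+I}f(t_0+\tau,\tau^{-\Gamma}z),\tag{7}$$
and $G$ is holomorphic.

For a root $c$, apply §3 to (6), with $\mu=(t_0,\varepsilon)$, $d_0=(0,0,c)$ and $w_{d_0}=s^{-\Gamma}c$. Fix a neighbourhood $\mathcal N_c$ as there. Call $c$ *good* if all data in $\mathcal N_c$ are tame. By Lemma 3, a nonempty open set of tame data suffices.

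For good $c$, let $m(c)$ be the degree of the polar set over $\mathcal N_c$. This is the number of distinct poles of $w_d$ in $|s|<2$ for generic $d$.

### Part (a)

We show also that $\mathcal R$ is exactly the set of good roots.

Let $\gamma$ be resolvable with leading vector $c$. For small $r$, the datum $(0,r,r^\Gamma\gamma(r))$ lies in $\mathcal N_c$. Nearby data correspond to solutions of (1) close to $\gamma$ on the segment $[r,2r]$. By condition 3 with radius $2r$, these solutions are meromorphic in $|t|<4r$. So the nearby data are tame, and $c$ is good.

Now let $c$ be good. Differentiating (7) with respect to the initial value at $d_0$ gives $\partial_aZ=s^{K_c}$. This matrix is single-valued, so $e^{2\pi iK_c}=I$. Thus $K_c$ is diagonalizable with integer eigenvalues.

Suppose $z(\tau)=c+z_1\tau+\dots+z_{j-1}\tau^{j-1}$ satisfies (3) through order $j-1$. This means
$$G(0,\tau,z(\tau))-\tau z'(\tau)=b_j\tau^j+O(\tau^{j+1}).$$
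Take the datum $(0,\varepsilon,z(\varepsilon))$. The difference $Z(s)-z(\varepsilon s)$ vanishes at $s=1$, and is $O(\varepsilon^j)$ on the annulus by Gronwall's inequality. Its coefficient $\zeta(s)$ of $\varepsilon^j$ is single-valued and satisfies
$$s\zeta'=K_c\zeta+b_js^j .$$
The coefficient of $s^j$ in the Laurent expansion of $\zeta$ therefore solves (3). In particular, balances with leading vector $c$ exist.

Any such balance $\gamma$ converges. This follows from the classical Briot–Bouquet theorem: a formal power series solution of $\tau z'=G(\tau,z)$, with $G$ holomorphic, converges. For small $r$ we have $(0,r,r^\Gamma\gamma(r))\in\mathcal N_c$. So $\gamma$ satisfies condition 3 of Theorem 1, and $c\in\mathcal R$. ∎

### Part (b)

Let $v$ realize the splitting. Its expansions at infinity and at the poles show that $c$ and the $c_j$ are roots. Replace $v(s)$ by $\lambda^\Gamma v(\lambda s)$ with $\lambda$ large. This preserves $c$ and the $c_j$. We may thus assume that $d_1=(0,0,v(1))\in\mathcal N_c$ and that all poles lie in $|s|<\frac12$.

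If $w$ solves (6) with parameters $(t_0,\varepsilon)$, then $\sigma\mapsto\rho^\Gamma w(s_j+\rho\sigma)$ solves (6) with parameters $(t_0+\varepsilon s_j,\varepsilon\rho)$. For $d=(t_0,\varepsilon,a)$ near $d_1$, define
$$\Theta_j(d)=\big(t_0+\varepsilon s_j,\ \varepsilon\rho,\ \rho^\Gamma w_d(s_j+\rho)\big),$$
continuing $w_d$ along a fixed path that avoids the poles of $v$. This map is a local biholomorphism. For small $\rho$ we have $\Theta_j(d_1)\in\mathcal N_{c_j}$.

If all $c_j$ are good, Lemma 4 shows that the data near $d_1$ are tame, so $c$ is good. If $c$ is good, the image of $\Theta_j$ contains an open set of tame data in $\mathcal N_{c_j}$, so $c_j$ is good. ∎

When these roots are good, counting poles in the disjoint discs $|s-s_j|<2\rho$ for generic $d$ near $d_1$ gives
$$m(c)\ge m(c_1)+\dots+m(c_p).\tag{8}$$

### Part (c)

If the set of roots were unbounded, we could write a sequence of roots as $\lambda^\Gamma e$, with $\lambda\to\infty$ and $\max_i|e_i|=1$. Then $F(e)=-\lambda^{-1}\Gamma e$, and a limit point of the vectors $e$ would be a nonzero zero of $F$. So the roots form a bounded affine variety, which is finite.

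The second assertion is known [C1, Theorem 2.9], and we recall the argument. Let $\gamma$ have a pole, and put $\alpha=\max_i(-\operatorname{ord}\gamma_i/k_i)>0$. Then $\gamma=t^{-\alpha\Gamma}(e+\text{higher terms})$ with $e\neq0$. If $\alpha>1$, the coefficients of $t^{-\alpha(k_i+1)}$ in (1) give $F(e)=0$, which is excluded. If $\alpha<1$ and $e_i\ne0$, then $\gamma_i'$ has order $-\alpha k_i-1$, while $f_i(t,\gamma)$ has order at least $-\alpha(k_i+1)$, a contradiction. Hence $\alpha=1$. The same argument applies to the dominant system at any point.

By (b), a root that reduces to principal roots lies in $\mathcal R$. For the converse, let $c\neq0$ be good. Then $m(c)\ge1$, since $s^{-\Gamma}c$ has a pole. By (b), (8) and induction on $m(c)$, it suffices to show that $c$ is principal or splits into nonzero roots.

Let $\psi_\tau$ be the flow of the vector field $F(z)+\Gamma z$. By (7) and goodness, $\psi_{2\pi i}$ is the identity near $c$. The usual average
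$$a\longmapsto\frac1{2\pi}\int_0^{2\pi}e^{-i\theta K_c}\big(\psi_{i\theta}(a)-c\big)\,d\theta$$
has derivative $I$ at $c$ and conjugates this vector field to the linear field $K_c$. Let $\kappa$ be its local inverse. Since $c$ is an isolated root, $\ker K_c=0$.

Let $E^-$ be the sum of the eigenspaces of $K_c$ with negative eigenvalues. Euler's identity gives $K_c\Gamma c=-\Gamma c$, so $\dim E^-\ge1$.

**Case $\dim E^-\ge2$.** For small $b\in E^-$, the function
$$v_b(s)=s^{-\Gamma}\kappa(s^{K_c}b)$$
solves the dominant system on $|s|\ge\frac12$, and $s^\Gamma v_b\to c$ at infinity. Its datum $(0,0,\kappa(b))$ is tame, so $v_b$ is rational. Each of its poles has a nonzero leading vector.

If $v_b$ has no pole outside a single point $s_1$, then $(s-s_1)^\Gamma v_b$ is holomorphic on the Riemann sphere, and so equals $c$. In that case $\kappa(b)$ lies on the curve $\{\lambda^\Gamma c:\lambda\in\mathbb C^*\}$. Since $\dim E^-\ge2$, this fails for some $b$. Thus $c$ splits into nonzero roots.

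**Case $\dim E^-=1$.** The eigenvalue $-1$ is simple, and the other eigenvalues are positive integers. The implicit function theorem continues $c$ to a holomorphic solution $c(t_0)$ of $F(t_0,c)+\Gamma c=0$.

For small $t_0$ we have $(t_0,0,c(t_0))\in\mathcal N_c$, so the proof of (a) applies at $t_0$. The Kowalevskaya matrices are thus diagonalizable with integer, hence constant, eigenvalues. Their eigenprojections are holomorphic in $t_0$, and the recursion is always solvable.

Solving the recursion, with one free coefficient for each basis eigenvector of positive eigenvalue, gives a family with $n$ parameters including $t_0$. The columns of its resonance matrix form an eigenbasis. So $c$ is principal. ∎

### An example

Consider the familiar equation
$$u''''=20uu''+10u'^2-40u^3+\alpha u+\beta_1t+\beta_0,$$
with weights $2,3,4,5$ for $u,u',u'',u'''$. Its singular balances have the form $\sum_j a_j(t-t_0)^{j-2}$ with $a_0=1$ or $a_0=3$.

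For $a_0=1$, the left side of the recursion is $(j+1)(j-2)(j-5)(j-8)a_j$. One finds $a_1=a_3=0$ and $40a_4=\alpha-120a_2^2$. The right side vanishes for $j=2$ and $j=5$. For $j=8$ it is $a_4(\alpha-120a_2^2-40a_4)=0$. So this family is principal.

For $a_0=3$, the resonances are $-3,-1,8,10$. Put
$$v(s)=\sum_{\omega^3=1}(s-\omega)^{-2}.$$
With $\tau=s-1$ we have $v=\tau^{-2}+\frac13-\frac13\tau^2+O(\tau^3)$. This satisfies the recursion of the dominant equation through $j=5$. So the residual of $v$ in the dominant equation has no pole at $1$. By symmetry it has no poles at all, and it vanishes at infinity. Hence $v$ is a solution.

Thus the root with $a_0=3$ splits into three principal roots. By Theorem 2, the compatibility conditions at $8$ and $10$ hold for all $\alpha,\beta_0,\beta_1$, and every lower balance has an algebraic chart.

## 5. Proof of Theorem 3

Suppose $\mathcal M$ exists. An integral curve starting in $T\times\mathbb C^n$ is not contained in the added hypersurface, so $u$ is meromorphic along it. This gives the Painlevé property.

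Conversely, assume the Painlevé property. Let $\mathcal M$ be the set of pairs $(t_0,\gamma)$, where $\gamma$ is a germ of meromorphic solution at $t_0\in T$. By the monodromy theorem, every such germ satisfies condition 3 of Theorem 1. So it has an algebraic chart.

**The analytic structure.** A chart defines a map $\chi$ into $\mathcal M$. It sends $(t_1,y_1)$ to the germ at $t_1$ of $\Psi(t,y(t))$, where $y'=g$ and $y(t_1)=y_1$. The map $U(r,\cdot)$ of (5) is locally biholomorphic. Hence, near the centre of the chart, $\chi$ is injective, and $\Psi$ recentred at $(t_1,y_1)$ is an analytic chart for $\chi(t_1,y_1)$. By the uniqueness in Theorem 1, these maps form a holomorphic atlas on $\mathcal M$.

Let $\Delta\subset T$ be a disc and let $r\in\Delta$. The germs over $\Delta$ whose continuation in $\Delta$ is finite at $r$ form an open set. The map $(t_0,\gamma)\mapsto(t_0,\gamma(r))$ is a bijection from this set to $\Delta\times\mathbb C^n$. It is locally biholomorphic, by (5) followed by continuation along a path avoiding the poles.

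Any two germs over $\Delta$ lie in one such set, and countably many such sets cover $\mathcal M|_\Delta$. So $\mathcal M$ is Hausdorff, and its fibres are connected and second countable. These coordinates also show that continuation of solutions trivializes $\mathcal M$ holomorphically over $\Delta$. In this trivialization the vector field is $\partial_t$.

The holomorphic germs form $T\times\mathbb C^n$. Its complement is the polar set of the meromorphic map $u$, which is a hypersurface. This hypersurface is nowhere dense in each fibre, because the fibre is connected and contains $\mathbb C^n$.

**Algebraic charts of a fibre.** Consider $M_0$; the other fibres are treated in the same way. Take an algebraic chart $\Psi=Q/H$ at a point of $M_0$. Since $u$ has no pole along $t=0$, we may cancel powers of $t$ and assume $t\nmid H$.

By the construction of the henselization, $Q$, $H$ and $g$ are defined in an étale $\Lambda[y]$-algebra $\mathcal A\subset\Lambda\langle y\rangle$. The derivation $\delta=\partial_t+g\cdot\partial_y$ acts on $\mathcal A$. The element
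$$E=H^{2n+1}\det\partial_y\Psi\in H\mathcal A$$
does not vanish identically on $\eta$. So some $\delta^jE$ is nonzero at the base point. Localize $\mathcal A$ so that $\delta^jE$ is a unit and the smooth affine complex variety $V=\operatorname{Spec}\mathcal A/t\mathcal A$ is irreducible.

Now $E$ does not vanish identically on the integral curve through any point of $V$. So $(\Psi,g)$ is a chart at every point of $V$, and we obtain a local biholomorphism $\chi:V\to M_0$. On the dense Zariski open set $V^\circ=\{H\ne0\}$, it is the regular map $Q/H$ into $\mathbb C^n$.

**Gluing.** Choose countably many such maps $\chi_\alpha:V_\alpha\to M_0$ that cover $M_0$, including the inclusion of $\mathbb C^n$. Put
$$R_{\alpha\beta}=\{(q,q')\in V_\alpha\times V_\beta:\chi_\alpha(q)=\chi_\beta(q')\}.$$
This is a closed complex submanifold, and both of its projections are local biholomorphisms. Its intersection with $V_\alpha^\circ\times V_\beta^\circ$ is therefore dense in it.

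That intersection is constructible, being defined by the equality of two regular maps. The Euclidean and Zariski closures of a constructible set agree. So $R_{\alpha\beta}$ is a closed algebraic subvariety, and its projections are étale.

Thus $\coprod R_{\alpha\beta}$ is a closed étale equivalence relation on $\coprod V_\alpha$. The quotient of a scheme by an étale equivalence relation is an algebraic space [St, Tag 02WW]. Here the quotient is smooth, separated and locally of finite type. It contains $\mathbb C^n$ as a dense open subspace, and its analytification is $M_0$.

**Finite type.** Assume the hypotheses of Theorem 2(c). Choose a positive integer $j_0$ that bounds the integer eigenvalues of all the finitely many matrices $K_c$, including $K_0=\Gamma$.

Every balance at $0$ has the form $t^{-\Gamma}\sum_j z_jt^j$ and converges. Every solution $(z_0,\dots,z_{j_0})$ of the root equation and the truncated recursion (3) extends to a unique balance. This identifies the set $M_0$ with an affine algebraic set $\Sigma$.

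Stratify $V_\alpha$ by the order of vanishing of $H$ along integral curves. There are finitely many strata, because $H$ divides $E$ and $\delta^jE$ is a unit. On each stratum the Laurent coefficients of $Q/H$ are regular functions, computed from the $\delta^iQ$ and $\delta^iH$. By Chevalley's theorem, $\chi_\alpha(V_\alpha)$ is constructible in $\Sigma$.

A countable cover of a complex algebraic set by constructible subsets has a finite subcover, by Baire's theorem and Noetherian induction. So finitely many $V_\alpha$ cover $M_0$. ∎
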